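# Tracy–Widom Law for Sample Covariance Matrices with Heterogeneous, Noncentral and Nonlinearly Dependent Columns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme eigenvalues of sample covariance matrices set detection thresholds and govern the conditioning of linear transceivers. Their fluctuations are understood when the observations share one covariance matrix or have independent coordinates. We treat independent observations that each have their own mean, covariance and law. The covariances may be singular and need not commute. The coordinates of an observation may depend on each other nonlinearly, provided that quadratic forms concentrate. We prove that the eigenvalues at every regular spectral edge converge to the Airy point process, and we identify their indices. The theorem also holds for the linear model of Zhuang, Zhang, Xu and Song under their 4+ε moment assumption, which answers their question on fluctuations at such edges. For the largest eigenvalue, regularity follows from the absence of spikes and an overlap condition on the covariances. Neither condition can be dropped.

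## I. Introduction

Let $\Sigma=[\xi_1,\dots,\xi_n]$ be a $p\times n$ matrix with independent columns, and let $S=\Sigma\Sigma^*$. In a multi-user channel, each user has its own line-of-sight component and spatial correlation. In a mixture model, each class has its own law. In such problems no single population covariance describes the data.

Zhuang, Zhang, Xu and Song [1] studied columns of the form $\xi_j=a_j+n^{-1/2}T_jx_j$, where the $x_j$ have i.i.d. entries. They found the deterministic equivalent of the spectrum and excluded eigenvalues from fixed intervals outside its support. They left the fluctuations of the extreme eigenvalues open. These fluctuations are what one needs to calibrate a test or compute an outage probability. We determine them, for a larger class of columns.

### A. Related Works

*1) Location of the eigenvalues:* The no-eigenvalue theorem is due to Bai and Silverstein [2]. Column-dependent covariances were allowed in [3] for centered Gaussian data, and means and non-Gaussian entries were added in [1].

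*2) Fluctuations in linear models:* The Tracy–Widom law for real Wishart matrices [4] was extended to general entries [5], a general common covariance [6], [7], and variance profiles [8]. Hu, Hu and Bai [9] recently allowed an arbitrary mean together with a common, uniformly positive definite covariance. Their stability analysis reduces to two dimensions, and their proof splits off a white Gaussian component. For general $T_j$ the stability problem has dimension $2n$, and for singular $T_j$ no white component exists. The theory of correlated Hermitian matrices [14] assumes lower bounds on the covariance that also fail here.

*3) Dependent coordinates:* For centered columns with a common covariance, the Tracy–Widom law for unconditional log-concave vectors is proved in [10], and local laws under concentration of quadratic forms in [11], [12]. Chen and Lyu [13] recently obtained the Tracy–Widom law under that concentration assumption. The works [9] and [13] are the closest to this paper, and both models are special cases of ours.

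*4) Loop equations:* Microscopic loop equations were used for edge universality in [15]. Bourgade and Huang [16] showed that they characterize the Airy process. Their criterion is the one deep result that we quote.

### B. Contributions

*1) Universality:* Theorem 1 gives the Airy limit at every regular edge, including interior edges. It allows general means, column-dependent covariances and nonlinear dependence at once.

*2) Extreme eigenvalues:* Theorem 2 reduces regularity of the top edge to two explicit conditions. It does the same at the bottom edge for centered data.

*3) Method:* Two estimates on edge eigenvectors replace the missing structure. Proposition 3 evaluates their quadratic forms by applying the no-eigenvalue property to a perturbed matrix. Proposition 4 shows that the third and fourth cumulant tensors of the columns are negligible on them.

### C. Paper Outline

Sections II and III give the model and the results. Section IV gives applications and Section V concludes. The proofs are in the appendices.

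### D. Notations

Put $N=p+n$ and $\langle B\rangle=N^{-1}\operatorname{Tr}B$. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$. Constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on the constants in the assumptions.

An event holds with high probability (w.h.p.) if its probability exceeds $1-N^{-D}$ for every $D$ and large $N$. We write $X\prec Y$ if $|X|\le N^\epsilon Y$ w.h.p. for every $\epsilon>0$, uniformly in all parameters. We write $X\prec_\tau Y$ if $X\prec N^{C\tau}Y$, with $C$ independent of the small parameter $\tau$. All variables below have polynomially bounded moments, so such bounds pass to conditional expectations.

In the proofs, $x,x'$ are deterministic unit vectors, and $B$ is a deterministic matrix of bounded norm unless stated otherwise. Expectation over the $j$-th column alone is denoted by $\mathbb E_j$.

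## II. Problem Statement

Write $\Sigma=A+Y$, where $A$ is deterministic and $Y=[y_1,\dots,y_n]$. Fix a constant $K$.

**Assumption 1 (On the Parameters).** The $y_j$ are independent and centered, with $\mathbb Ey_jy_j^*=\Omega_j/n$. Moreover $K^{-1}\le p/n\le K$, $\|A\|\le K$ and $\|\Omega_j\|\le K$.

**Assumption 2 (On the Symmetry).** Either $A$ and $Y$ are real ($\beta=1$), or $\mathbb Ey_jy_j^T=0$ for all $j$ ($\beta=2$).

**Assumption 3 (On the Randomness).** One of the following holds.

(a) The vectors $r_j=\sqrt n(\operatorname{Re}y_j,\operatorname{Im}y_j)$ satisfy, for all $m\ge1$, $\epsilon>0$ and all matrices $B$,
$$\|r_j^TBr_j-\mathbb Er_j^TBr_j\|_{L^m}\le C_{m,\epsilon}\,n^\epsilon\|B\|_F .$$

(b) $y_j=n^{-1/2}T_jx_j$, where $T_j$ has at most $Kn$ columns. The entries of the $x_j$ are i.i.d. copies of a fixed standardized variable $X$ with $\mathbb E|X|^{4+\varepsilon}<\infty$ for some $\varepsilon\in(0,1]$. For $\beta=1$, $X$ and $T_j$ are real. For $\beta=2$, $\mathbb EX^2=0$.

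**Remark 1.** Case (b) is the model of [1], with real or proper complex entries. Case (a) includes log-concave columns [10] and columns with convex concentration [17]. The law may change from column to column. We do not need Assumption 5 of [1] on boundary values.

## III. Main Results

Regard $y_j$ as a vector in the first summand of $\mathbb C^p\oplus\mathbb C^n$, and let $e_1,\dots,e_n$ be the standard basis of the second. Set
$$H=H_0+W,\qquad H_0=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad W=\sum_jW_j,\qquad W_j=y_je_j^*+e_jy_j^* .$$
The eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ of $H$ are zeros and plus or minus the singular values of $\Sigma$. With $\Gamma_j=\mathbb Ey_jy_j^*$ and $R_{jj}=e_j^*Re_j$, define
$$\mathcal S=\sum_j\mathcal S_j,\qquad \mathcal S_j[R]=R_{jj}\Gamma_j+\operatorname{Tr}(\Gamma_jR)\,e_je_j^* .$$
This map is completely positive, bounded in operator norm, and symmetric for the form $\langle RR'\rangle$. For $\operatorname{Im}z>0$, let $M(z)$ be the solution with $\operatorname{Im}M>0$ of
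$$M^{-1}=H_0-z-\mathcal S[M].\tag{1}$$
By Schur's formula, the diagonal blocks of $M(z)$ are $z\Theta(z^2)$ and $z\tilde\Theta(z^2)$, where $\Theta,\tilde\Theta$ are the deterministic equivalents of [1]. Let $F^n$ be the probability measure with Stieltjes transform $p^{-1}\operatorname{Tr}\Theta$.

### A. Fluctuations at a Regular Edge

**Definition.** A real number $E_*$ is a *regular edge* if $M_*=\lim_{\eta\downarrow0}M(E_*+i\eta)$ exists and is Hermitian, and the following hold with $\mathcal K[R]=M_*^{-1}RM_*^{-1}-\mathcal S[R]$.

- (R1) $|E_*|\le K$ and $\|M_*\|\le K$.
- (R2) Some $V$ satisfies $\mathcal K[V]=0$, $\langle V\rangle=1$ and $\|V\|\le K$. Moreover $\|R\|\le K\|\mathcal K[R]\|$ whenever $\langle R\rangle=0$.
- (R3) The number $\sigma=\langle(M_*^{-1}V)^3\rangle$ satisfies $|\sigma|\ge1/K$.

These conditions say that there is no spike at the edge, that exactly one mode is critical, and that the edge is not a cusp. The matrix $V$ is unique, hence Hermitian, so $\sigma$ is real. By Lemma 4, $\sigma<0$ corresponds to a right edge with density approximately $\pi^{-1}\sqrt{(E_*-E)/|\sigma|}$.

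Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy$_\beta$ point process. Its top point has the Tracy–Widom law $\mathrm{TW}_\beta$.

**Theorem 1.** *Let Assumptions 1–3 hold, and let $E_*=E_*(n)$ be a regular edge with $\sigma<0$. Let $\nu$ be the number of positive eigenvalues of $M_*$. Then for every fixed $k$,*
$$|\sigma|^{-1/3}N^{2/3}\,(\lambda_{\nu+i}-E_*)_{1\le i\le k}\ \Rightarrow\ (\mathfrak a_i)_{1\le i\le k}.$$
*If $\sigma>0$, the same holds with $E_*-\lambda_{\nu+1-i}$ in place of $\lambda_{\nu+i}-E_*$.*

*Proof:* The second statement is the first applied to $-H$. The first is proved in four steps.

- *Step 1:* We prove a local law on the gap side of the edge (Appendices B–D).
- *Step 2:* We count the eigenvalues beyond the edge and estimate the edge eigenvectors (Appendices E and F).
- *Step 3:* We verify the loop equations and tightness. This settles case (a) (Appendix G).
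- *Step 4:* We reduce case (b) to case (a) (Appendix H). ∎

### B. The Largest and Smallest Eigenvalues

Call $j$ and $l$ *adjacent* if $\Omega_j\ge\Pi/K$ and $\Omega_l\ge\Pi/K$ for some orthogonal projection $\Pi$ of rank at least $n/K$.

**Assumption 4 (On the Overlaps).** For some fixed $r\geq1$, any two indices, equal or not, are joined by at least $n^{r-1}/K$ walks of length $r$.

This holds with $r=1$ if each $\Omega_j$ has at least $(\frac12+c)p$ eigenvalues above $c$, because the corresponding subspaces then intersect in dimension at least $2cp$.

**Theorem 2.** *Let Assumptions 1–4 hold. Let $e_-$ and $e_+$ be the smallest and largest points of the support of $F^n$.*

*(i) If $\|\Theta(t)\|+\|\tilde\Theta(t)\|\le K$ for all $t>e_+$, then $\sqrt{e_+}$ is a regular edge (with a larger constant), $\nu=0$, and*
$$\frac{N^{2/3}}{2\sqrt{e_+}\,|\sigma|^{1/3}}\,\big(\lambda_{\max}(S)-e_+\big)\Rightarrow\mathrm{TW}_\beta .$$

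*(ii) If $A=0$, $e_-\ge1/K$ and $\|\Theta(t)\|\le K$ for $0<t<e_-$, then $\sqrt{e_-}$ is a regular edge, $\nu=p$, and*
$$\frac{N^{2/3}}{2\sqrt{e_-}\,|\sigma|^{1/3}}\,\big(e_--\lambda_{\min}(S)\big)\Rightarrow\mathrm{TW}_\beta .$$

*Proof:* See Appendix I. ∎

**Remark 2.** Neither hypothesis of (i) can be dropped. Without the bound on $\Theta$, a spike produces Gaussian fluctuations [18]. For the overlaps, take $A=0$, Gaussian columns, and a projection $\Pi$ of rank $p/2$. Let $\Omega_j=2\Pi$ for half of the columns and $\Omega_j=2(I-\Pi)$ for the others. Then $M$ equals the solution for white data. But $S$ is a direct sum of two independent Wishart matrices, so the limit is the maximum of two independent Tracy–Widom variables. In particular the threshold $\frac12$ above is sharp.

## IV. Applications

### A. Detection in a Heterogeneous Background

Suppose that, in the absence of a new source, the received samples satisfy the hypotheses of Theorem 2(i). Let $t_\alpha$ be the upper $\alpha$-quantile of $\mathrm{TW}_\beta$. The test that rejects when
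$$\lambda_{\max}(S)>e_++2\sqrt{e_+}\,|\sigma|^{1/3}N^{-2/3}t_\alpha$$
has asymptotic false-alarm probability $\alpha$. The threshold depends only on the first two moments of the samples.

### B. Conditioning of Zero-Forcing Precoders

For a channel $\Sigma$, the precoder $(\Sigma\Sigma^*)^{-1}\Sigma$ considered in [1] has norm $\lambda_{\min}(S)^{-1/2}$. Theorem 2(ii) gives its limit law. The constants are explicit when the users are balanced.

**Corollary 1.** *Let Assumptions 1–4 hold with $A=0$, $n^{-1}\sum_j\Omega_j=I$ and $\operatorname{Tr}\Omega_j=p$ for all $j$. Then*
$$\frac{n\lambda_{\max}(S)-(\sqrt n+\sqrt p)^2}{(\sqrt n+\sqrt p)(p^{-1/2}+n^{-1/2})^{1/3}}\Rightarrow\mathrm{TW}_\beta .$$
*If also $p/n\le1-c$, then*
$$\frac{(\sqrt n-\sqrt p)^2-n\lambda_{\min}(S)}{(\sqrt n-\sqrt p)(p^{-1/2}-n^{-1/2})^{1/3}}\Rightarrow\mathrm{TW}_\beta .$$

*Proof:* The Marčenko–Pastur solution solves (1), and it is bounded at the edges in question. The numbers $e_\pm$ and $\sigma$ are determined by the density, so they are those of a Wishart matrix. Apply Theorem 2. ∎

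## V. Conclusion

At a regular edge, the eigenvalue fluctuations of a sample covariance matrix with independent, concentrated columns are universal, whatever their means and covariances. At interior edges, and at the bottom edge of noncentral data, regularity remains a hypothesis to be checked on (1). Spiked edges, edges with several critical modes, and improper complex data are not treated.

## Appendix A: Mathematical Tools

Appendices A–G use Assumption 3(a), and $E_*$ is a regular edge with $\sigma<0$. In Appendices B–E we allow $H_0$ to be any Hermitian matrix of bounded norm, and we do not use Assumption 2. We write $G(z)=(H-z)^{-1}$ and $z=E+i\eta$.

**Lemma 1 ([19]).** *For a matrix $Z$ with $\operatorname{Im}Z>0$ in place of $z$, equation (1) has exactly one solution with positive imaginary part. It is the conditional expectation of the resolvent of an operator-valued semicircular element. Hence $M(z)$ is the Stieltjes transform of a positive matrix-valued measure, and $\|M(Z)-M(z)\|\le2\eta^{-2}\|Z-z\|$ when $\|Z-z\|\le\eta/2$.*

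**Lemma 2 ([20, Theorem 2]).** *Let $f$ be a function of independent variables, and let $f^j$ be its value after resampling the $j$-th one. Then $\|f-\mathbb Ef\|_{L^m}\le C_m\|(\sum_j|f-f^j|^2)^{1/2}\|_{L^m}$ for $m\ge2$.*

**Lemma 3 (special case of the edge criterion in [16, Section 1.1]).** *Let $\beta\in\{1,2\}$ and $s(w)=c_N+\sum_{a\le N}(t_a-w)^{-1}$, with random real points $t_a$ and a real constant $c_N$. For nonreal $w_1,\dots,w_k$, put $\Phi=\prod_{i\ge2}s(w_i)$ and $\Phi_i=\prod_{l\ne1,i}s(w_l)$, and let*
$$\mathcal L=\Big(s(w_1)^2-w_1+\frac{2-\beta}{\beta}s'(w_1)\Big)\Phi+\frac2\beta\sum_{i\ge2}\Phi_i\,\partial_{w_i}\frac{s(w_1)-s(w_i)}{w_1-w_i}.$$
*If $\mathbb E\mathcal L\to0$ locally uniformly for every $k$, then $\sum_a\delta_{t_a}$ converges in distribution, in the vague topology, to the Airy$_\beta$ process.*

If $F$ is the Stieltjes transform of a positive measure and $\operatorname{Im}z'>0$, comparing the integrands gives
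$$|F(z)-F(z')|\le\frac{|z-z'|}{\operatorname{Im}z'}\Big(1+\frac{|z-z'|}{|\operatorname{Im}z|}\Big)\operatorname{Im}F(z').\tag{2}$$
For any vector $v$ and matrix $X$ independent of $y_j$, Assumption 3(a) gives
$$v^*y_j\prec\frac{\|v\|}{\sqrt N},\qquad \|Xy_j\|\prec\frac{\|X\|_F}{\sqrt N},\qquad y_j^*Xy_j-\operatorname{Tr}\Gamma_jX\prec\frac{\|X\|_F}N.\tag{3}$$
The matrix Chernoff inequality [21], applied after truncating $\|y_j\|$, gives $\|Y\|\prec1$.

## Appendix B: Analysis of the Fundamental Equation

Put $\omega=|z-E_*|^{1/2}$, $\rho=\eta/\omega$ and $\mathcal K_z[R]=M^{-1}RM^{-1}-\mathcal S[R]$.

**Lemma 4.** *Let $E\ge E_*$, $\eta\geq0$ and $0<|z-E_*|\le c_0$.*

*(a) $M(z)=M_*+\theta V+O(\omega^2)$, where $\theta=\langle M-M_*\rangle$ and $|\theta|\asymp\omega$. Also $\|M^{-1}\|\lesssim1$, $\|M'\|\lesssim1/\omega$ and $\|\operatorname{Im}M\|\lesssim\rho$.*

*(b) There are $V_z=V+O(\omega)$ and $b_z$ with $\langle V_z\rangle=1$, $|b_z|\asymp\omega$ and $\mathcal K_z[V_z]=b_zI$. Every $B$ has a unique decomposition $B=\mathcal K_z[\hat B]+\langle BV_z\rangle I$ with $\langle\hat B\rangle=0$, and $\|\hat B\|\lesssim\|B\|$.*

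*(c) For bounded Hermitian $B$ and real $|t|\le c$, the model with mean $H_0+tB$ has a regular edge at $E_*+t\langle BV\rangle+O(t^2)$, with the same $\nu$ and a constant depending only on $K$.*

*Proof:* As in [22], we invert the Stieltjes transform. Consider the map
$$(M,z)\mapsto(H_0-z-\mathcal S[M]-M^{-1},\ \langle M\rangle).$$
Its derivative at $(M_*,E_*)$ is $(R,\zeta)\mapsto(\mathcal K[R]-\zeta I,\langle R\rangle)$. This has a bounded inverse: pairing the first component with $V$ determines $\zeta$, and (R2) then bounds $R$. The higher derivatives are bounded independently of $N$.

So the solutions of (1) near $(M_*,E_*)$ form a bounded analytic curve $(\mathsf M(\theta),\mathsf z(\theta))$, $|\theta|<c$, with $\langle\mathsf M(\theta)-M_*\rangle=\theta$. By uniqueness, $\mathsf M$ is Hermitian and $\mathsf z$ is real for real $\theta$. Expanding (1) and pairing with $V$ gives
$$\mathsf M=M_*+\theta V+O(\theta^2),\qquad \mathsf z=E_*-\sigma\theta^2+O(\theta^3).$$
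The two local inverses of $\mathsf z$ are $h(\pm\sqrt{z-E_*})$, where $h$ is real analytic with $h(0)=0$ and $h'(0)=|\sigma|^{-1/2}$. The true solution lies on the curve for $z=E_*+i\eta$ with $\eta$ small, and positivity selects the plus sign. The identity theorem extends this to a half-disc, which proves (a).

For (b), take $V_z=\mathsf M'(\theta)$ and $b_z=\mathsf z'(\theta)$. The derivative above remains boundedly invertible along the curve, and pairing with $V_z$ identifies the coefficient of $I$.

For (c), repeat the construction with $t$ as a parameter. Pairing with $V$ gives $\partial_t\mathsf z=\langle BV\rangle$ at the origin. The function $\mathsf z(\cdot,t)$ has a nondegenerate real critical point of size $O(t)$, where (R1)–(R3) persist. By Lemma 1, the true perturbed solution lies on the perturbed curve near a fixed point $E_*+ic'$. By the identity theorem it does so up to the new edge. ∎

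**Lemma 5.** *Let a Hermitian $M_1$ solve (1) at a real point $E_1$, and suppose that $\mathcal F=M_1\mathcal S[\cdot]M_1$ has spectral radius less than one. Then $M$ extends analytically across $E_1$, is Hermitian on the real axis nearby, and $M(E_1)=M_1$.*

*Proof:* The implicit function theorem gives a local solution with these properties. It satisfies $\operatorname{Im}M=M^*(\eta+\mathcal S[\operatorname{Im}M])M$. The Neumann series shows that $\operatorname{Im}M>0$ for $\eta>0$, so Lemma 1 identifies it with the true solution. ∎

## Appendix C: Removing One Column

Fix $j$ and abbreviate $e=e_j$, $y=y_j$, $\Gamma=\Gamma_j$. We remove $y$ and insert its mean effect in its place:
$$\delta=\mathbb E_j\operatorname{Tr}\Gamma G(z),\qquad \mathcal V=W_j+\delta ee^*,\qquad G'=G^{(j)}=(H-\mathcal V-z)^{-1}.$$
The matrix $G'$ is independent of $y$. Since $\delta$ is a Stieltjes transform, so is $x^*G'x$, and both $\|G'x\|^2$ and $\|G'^*x\|^2$ are at most $\eta^{-1}\operatorname{Im}x^*G'x$. Put
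$$g=e^*G'e,\qquad \ell_1=e^*G'y,\qquad \ell_2=y^*G'e,\qquad Z=y^*G'y-\delta,\qquad \Delta=(1+\ell_1)(1+\ell_2)-gZ,$$
$$P=\Delta^{-1}\big[(1+\ell_1)ey^*+(1+\ell_2)ye^*-g\,yy^*-Z\,ee^*\big].$$
The Woodbury identity gives
$$G=G'-G'PG',\qquad \mathcal VG=PG',\qquad G_{jj}=g/\Delta.\tag{4}$$

Define $D=\sum_jD_j$ with $D_j=(W_j+\mathcal S_j[G])G$. For any $B$, set
$$k_1=e^*G'By,\qquad k_2=y^*G'Be,\qquad g_B=e^*G'Be,\qquad Z_B=y^*G'By-\operatorname{Tr}\Gamma G'B.$$
Then (4) yields the exact formula
$$\operatorname{Tr}BD_j=\frac{(1+\ell_2)k_1+(1+\ell_1)k_2-gZ_B-g_BZ+g\operatorname{Tr}\Gamma(G-G')B}{\Delta}+(\operatorname{Tr}\Gamma G-\delta)\,e^*GBe.\tag{5}$$
Its leading part $L_j=k_1+k_2-gZ_B-g_BZ_I$ satisfies $\mathbb E_jL_j=0$. Write $Z=Z_I+Z_0$, so that $Z_0=\mathbb E_j\operatorname{Tr}\Gamma(G'-G)$.

**Lemma 6.** *Let $\eta\ge N^{-3/4}$. Suppose that $x^*G^{(j)}x'\prec_\tau1$ and $\|G\|_F\prec_\tau N\Psi$, where $\Psi$ is deterministic and $N^{-1/2}\lesssim\Psi\lesssim(N\eta)^{-1/2}$. Put*
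$$\psi_j=\Psi+N^{-1/2}(\|G'e\|+\|G'^*e\|+\|G'Be\|).$$
*Then*
$$Z\prec_\tau\Psi,\qquad Z_0\prec_\tau\Psi\psi_j,\qquad |\ell_1|+|\ell_2|+|\Delta-1|\prec_\tau\psi_j,\qquad \|G-G'\|_F\prec_\tau N\Psi\psi_j,\tag{6}$$
$$\sum_j\psi_j^2\prec_\tau N\Psi^2,\qquad L_j\prec_\tau\psi_j,\qquad \operatorname{Tr}BD_j-L_j\prec_\tau\psi_j^2,\qquad \langle B(G-\mathbb E_jG)\rangle\prec_\tau\frac{\psi_j}{N\eta}.\tag{7}$$

*Proof:* First define $\Psi'=\|G'\|_F/N$, and define $\psi'$ like $\psi_j$ with $\Psi'$ in place of $\Psi$. The hypothesis gives $\psi'\prec_\tau(N\eta)^{-1/2}$. By (3), $\ell_i\prec\psi'$, $Z_I\prec\Psi'$ and $\|G'y\|+\|G'^*y\|\prec\sqrt N\Psi'$.

The matrix $G-G'$ has rank at most two and norm at most $2/\eta$, so $|Z_0|\lesssim1/(N\eta)$. Hence $\Delta=1+o(1)$ w.h.p., and (4) gives
$$\|G-G'\|_F\prec_\tau N\psi'\Psi'+N\psi'^2|Z_0|.$$
Since $|\operatorname{Tr}\Gamma(G-G')|\lesssim N^{-1}\|G-G'\|_F$, this implies $Z_0\prec_\tau\psi'\Psi'$. It follows that $\|G-G'\|_F\prec_\tau\psi'\|G'\|_F$, so $\|G'\|_F\le2\|G\|_F$ w.h.p. This proves (6).

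Next, (4) gives $\|(G-G')e\|\prec_\tau\psi'\|G'e\|+\sqrt N\Psi$, and likewise for adjoints. It also gives $\|(G-G')Be\|\prec_\tau\|G'e\|+\sqrt N\Psi$. Therefore
$$\sqrt N\psi_j\prec_\tau\|Ge\|+\|GBe\|+\sqrt N\Psi,$$
and summing the squares proves the first bound in (7). The next two follow from (3), (5) and (6).

For the last bound, write $\langle B(G-G')\rangle=-N^{-1}\operatorname{Tr}PG'BG'$ and use $\|G'\|\le1/\eta$. By (3), the terms $ey^*$ and $ye^*$ contribute at most $\psi_j/(N\eta)$. The term $ee^*$ contributes at most $\Psi/(N\eta)$. The term $yy^*$ equals $gN^{-1}\operatorname{Tr}\Gamma G'BG'$, which is independent of $y$, up to an error $\Psi/(N\eta)+\psi_j\Psi^2$. ∎

## Appendix D: The Local Law

Fix a small $\epsilon>0$ and a small constant $c_1$. Consider
$$E_*\le E\le E_*+c_1,\qquad N^{-2/3+\epsilon}\le\eta\le c_1 .$$
Here $\rho\le\sqrt\eta\le\omega$. Put $R=G-M$, $\vartheta=\langle R\rangle$, and
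$$\Psi=(N\omega)^{-1/2},\qquad \phi=\sqrt N\Psi^2=\frac{\rho}{\sqrt N\eta},\qquad \mu=\frac{\Psi}{\sqrt{N\eta}},\qquad \eta_1=N^{-1/2+\epsilon/4}.$$

**Proposition 1.** *(a) If $\eta\ge\eta_1$, then $|x^*Rx'|+|x^*(G^{(j)}-M)x'|\prec\phi$.*

*(b) On the whole domain, $\langle BR\rangle\prec N^{-\epsilon/4}\rho$. If $\eta\le\eta_1$, then $\langle B(R-\vartheta V_z)\rangle\prec\mu+\rho^2$.*

*Proof:* From $(H-z)G=I$ and (1) we obtain
$$\mathcal K_z[R]=(\mathcal S[R]R-D)M^{-1}.\tag{8}$$
We shall also use
$$\langle B\mathcal S[R]R'\rangle=\frac1N\sum_j\big[R_{jj}\operatorname{Tr}(\Gamma_jR'B)+\operatorname{Tr}(\Gamma_jR)(R'B)_{jj}\big].\tag{9}$$
We lower $\eta$ by factors $N^\tau$, where $\tau\ll\epsilon$ is arbitrary. Each step uses from the previous one only bounds of size $\rho$, so the losses $N^{C\tau}$ do not accumulate.

*Part I: $\eta\ge\eta_1$.* By (2) and the previous step, or trivially in the first step, the entries of $G$ and $G^{(j)}$ are $\prec_\tau1$ and the imaginary parts of their quadratic forms are $\prec_\tau\rho$. Thus Lemma 6 applies with $\psi_j\prec_\tau\Psi$. By (3) and (4),
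$$x^*(G-G^{(j)})x'\prec_\tau\Psi\big(|x^*G^{(j)}e_j|+|e_j^*G^{(j)}x'|+\Psi\big)\prec_\tau\Psi.\tag{10}$$
In particular $\sum_j|e_j^*G^{(j)}x'|^2\prec_\tau N\Psi^2$, and likewise for $x^*G^{(j)}e_j$. Let $\mathring G=G-\mathbb EG$. Lemma 2, with (10) and (7), gives
$$x^*\mathring Gx'\prec_\tau\phi,\qquad \langle B\mathring G\rangle\prec_\tau\phi':=\frac{\Psi}{\sqrt N\eta}.$$

We turn to the mean. By (7), $\langle B\,\mathbb ED\rangle\prec_\tau\Psi^2$. For $B=x'x^*$, formulas (5), (6) and (10) give
$$\operatorname{Tr}BD_j-L_j\prec_\tau\Psi N^{-1/2}|e_j^*G^{(j)}x'|+\Psi^2\big(|e_j^*x|+N^{-1/2}\big).$$
Summing over $j$ gives $\|\mathbb ED\|\prec_\tau\phi$.

The definition of $\mathcal S$ gives $x^*\mathcal S[\mathring G]\mathring Gx'\prec_\tau\phi^2+\phi'\sqrt N\Psi\lesssim\phi$. By (9), $\langle B\mathcal S[\mathring G]\mathring G\rangle\prec_\tau\phi\phi'$. Since $\phi'\le\omega$ and $\Psi^2\le\omega\phi$, the deterministic matrix $\mathcal E=\mathbb ED-\mathbb E\mathcal S[\mathring G]\mathring G$ satisfies
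$$\|\mathcal E\|\prec_\tau\phi,\qquad \langle B\mathcal E\rangle\prec_\tau\omega\phi .$$
Let $\bar R=\mathbb ER$. By (8), $\mathcal K_z[\bar R]=(\mathcal S[\bar R]\bar R-\mathcal E)M^{-1}$. Lemma 4(b) then gives
$$\|\bar R\|\le C\|\bar R\|^2/\omega+N^{C\tau}\phi .$$
As $\phi\le N^{-\epsilon/4}\omega$, either $\|\bar R\|\le2N^{C\tau}\phi$ or $\|\bar R\|\ge c\omega$.

At $\eta=c_1$ the identity $(H_0-z-\mathcal S[\mathbb EG])\mathbb EG=I-\mathcal E$ shows that $\mathbb EG$ solves (1) with a matrix parameter $z+o(1)$. So $\|\bar R\|=o(1)$ there by Lemma 1, an argument taken from [23]. Continuity in $\eta$ selects the first alternative. Together with (10), this proves (a), and also (b) for $\eta\ge\eta_1$.

*Part II: $\eta\le\eta_1$.* By (a) and (2), the entries of $G$ and $G^{(j)}$ are $\prec1+\eta_1^{3/2}/\eta\lesssim1$. We also have
$$\|G(E+i\eta)-G(E+i\eta')\|_1\le N\int_\eta^{\eta'}\operatorname{Im}\langle G(E+is)\rangle\,\frac{ds}s .$$
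With the previous step and (2), this gives
$$\|G\|_F\prec_\tau N\Psi,\qquad \langle BR\rangle\prec_\tau\rho,\qquad \frac1N\sum_j|(RB)_{jj}|\prec_\tau\sqrt{\eta_1}.\tag{11}$$
For the last bound, take $\eta'=\eta_1$ and use (a) there. Lemma 6 applies, and (2) gives $\psi_j\prec\Psi\eta_1/\eta$.

We use a recursive moment estimate in the manner of [24]. Suppose that $X+\langle BD\rangle\prec_\tau\xi$ for a deterministic $\xi$. Suppose also that, for some $\upsilon\in[\omega,1]$, there are $X_j$ independent of $y_j$ with $X-X_j\prec_\tau\upsilon\psi_j/(N\eta)$. We claim that
$$X\prec_\tau\xi+\sqrt\upsilon\,\mu.\tag{12}$$
By (7), $\langle BD\rangle=N^{-1}\sum_jL_j+O_{\prec_\tau}(\Psi^2)$. Moreover $\mathbb EL_jX_j^{m-1}\bar X_j^m=0$. Since $\eta_1\le\sqrt N\eta^{3/2}$, we have $X-X_j\prec_\tau\sqrt\upsilon\mu$. Hence
$$\mathbb E|X|^{2m}\lesssim N^{C\tau}(\xi+\Psi^2)\,\mathbb E|X|^{2m-1}+N^{C\tau}\upsilon\mu^2\,\mathbb E\big(|X|+N^{C\tau}\sqrt\upsilon\mu\big)^{2m-2}.$$
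Young's inequality and $\Psi^2\le\sqrt\omega\mu$ prove (12).

Let $R^\perp=R-\vartheta V_z$, and suppose $\langle BR^\perp\rangle\prec\Lambda$ for all $B$. By (9) and (11),
$$\langle B\mathcal S[R]R\rangle=\vartheta^2\langle B\mathcal S[V_z]V_z\rangle+O_{\prec_\tau}(\sqrt{\eta_1}\Lambda).\tag{13}$$
By (8) and Lemma 4(b), $\langle BR^\perp\rangle=\langle M^{-1}\hat B(\mathcal S[R]R-D)\rangle$. Apply (12) with $X=\langle BR^\perp\rangle$, $X_j=\mathbb E_jX$ and $\upsilon=1$. This replaces $\Lambda$ by $N^{C\tau}(\mu+\rho^2+\sqrt{\eta_1}\Lambda)$. Finitely many iterations give $\Lambda=N^{C\tau}(\mu+\rho^2)$.

Finally, pair (8) with $V_z$. With $\sigma_z=\langle M^{-1}V_z\mathcal S[V_z]V_z\rangle$, equation (13) shows that $X=b_z\vartheta-\sigma_z\vartheta^2$ satisfies
$$X+\langle M^{-1}V_zD\rangle\prec_\tau\sqrt{\eta_1}(\mu+\rho^2).$$
Define $X_j$ by replacing $\vartheta$ with $\mathbb E_j\vartheta$. Since $|b_z|+|\vartheta|\prec_\tau\omega$, we may take $\upsilon=\omega$ in (12). Using $\eta_1\le\omega$ and $\mu/\sqrt\omega=\rho/(N\eta^{3/2})$, we obtain
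$$b_z\vartheta-\sigma_z\vartheta^2\prec_\tau N^{-\epsilon}\omega\rho .$$
So w.h.p., simultaneously on a fine grid, either $|\vartheta|\le N^{-\epsilon/2}\rho$ or $|\vartheta|\ge c\omega$. Continuity from the previous step selects the first alternative. Together with the bound on $\Lambda$, this proves (b). ∎

## Appendix E: Eigenvalue Counts and Eigenvector Overlaps

**Proposition 2.** *For every $\epsilon>0$, w.h.p. exactly $\nu$ eigenvalues of $H$ exceed $E_*+N^{-2/3+\epsilon}$, and all of them exceed $E_*+c_1$.*

*Proof:* Take $\eta=N^{-2/3+\epsilon/5}$ and $N^{-2/3+\epsilon}\le E-E_*\le c_1$. Proposition 1 gives $\operatorname{Im}\langle G\rangle\lesssim\eta/\omega\ll1/(N\eta)$ w.h.p. So this range of $E$ contains no eigenvalue.

We count the eigenvalues above it by a deformation, following the idea of band rigidity in [14]. Let $E_1=E_*+c_1/2$, $M_1=M(E_1)$ and $\mathcal F=M_1\mathcal S[\cdot]M_1$. Differentiating (1) gives $M'=M_1^2+\mathcal F[M']$ at $E_1$, where $0\le M'\le C$ and $M_1^2\ge c$. Hence $\sum_k\mathcal F^k[I]\le C$. By complete positivity, $\mathcal F$ has spectral radius less than one and $\|(1-t\mathcal F)^{-1}\|\le C$ for $t\in[0,1]$. Define
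$$H^t=H_0-(1-t)\mathcal S[M_1]+\sqrt t\,W .$$
By Lemma 5, the solution of (1) for $H^t$ equals $M_1$ at $E_1$.

Let $\tilde H$ be the Hermitization of an independent $N\times N$ Gaussian matrix with entries of variance $1/N$, shifted by $E_1-2$. Its solution at $E_1$ is $-I$. The direct sum $H^t\oplus\tilde H$ belongs to our class and has a regular edge at $E_1$, with $V=0\oplus\frac32I$. Indeed, $\mathcal K$ is boundedly invertible on the first block and on the off-diagonal blocks. On the last block it is $R\mapsto R-\mathcal S[R]$, whose kernel is spanned by $I$.

By the first paragraph, w.h.p. $H^t$ has no eigenvalue in $[E_1+c_2/2,E_1+c_2]$, for a small constant $c_2$ independent of $t$. A grid in $t$ and the bound $\|W\|\prec1$ show that the number of eigenvalues above $E_1+c_2$ does not depend on $t$. Since $H^0=E_1+M_1^{-1}$, this number is the number of positive eigenvalues of $M_1$, which is $\nu$. ∎

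Let $q_a$ be orthonormal eigenvectors of $H$, and put $d_a=|\lambda_a-E_*|+N^{-2/3}$. Proposition 1 on the line $E=E_*$ gives
$$\#\{a:d_a\le t\}\prec Nt^{3/2}\qquad(t\ge N^{-2/3}).\tag{14}$$

The next estimate is a form of eigenstate thermalization [25]. We derive it from Proposition 2 alone.

**Proposition 3.** *For all $a$ and $b$, $\ q_a^*Bq_b-\delta_{ab}\langle BV\rangle\prec N^{1/3}\sqrt{d_ad_b}$.*

*Proof:* By linearity, assume that $B$ is Hermitian and $\langle BV\rangle=0$. The claim is trivial if $a\le\nu$ or $b\le\nu$.

Let $t=\pm N^{-1/3}$ and $E'=E_*+N^{-2/3+\epsilon}$. By Lemma 4(c) and Proposition 2, w.h.p. $H+tB-E'$ has exactly $\nu$ positive eigenvalues. Its compression to the span of $q_1,\dots,q_\nu$ is at least $c$. By additivity of inertia, the Schur complement of that block is nonpositive. If $\Pi$ projects onto the remaining eigenvectors, this gives
$$t\,\Pi B\Pi\le\Pi(E'-H+Ct^2)\Pi .$$
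This holds for both signs of $t$, and the right side is diagonal with entries $O(N^\epsilon d_a)$. The claim follows. ∎

Define the microscopic domain
$$\mathbb D_\tau=\{z:\ |z-E_*|\le N^{-2/3+\tau},\ |\operatorname{Im}z|\ge N^{-2/3-\tau}\}.$$
From now on $R=G-M_*$ and $\vartheta=\langle R\rangle$.

**Lemma 7.** *For $z\in\mathbb D_\tau$,*
$$|x^*Rx'|+|x^*(G^{(j)}-M_*)x'|\prec_\tau N^{-1/12},\qquad \|G\|_F\prec_\tau N^{2/3},\qquad \vartheta\prec_\tau N^{-1/3},$$
$$\langle B(R-\vartheta V)\rangle\prec_\tau N^{-1/2},\qquad \frac1N\sum_j|(RB)_{jj}|\prec_\tau N^{-1/4}.$$
*In particular, Lemma 6 applies with $\Psi=N^{-1/3}$, and $\psi_j\prec_\tau N^{-5/24}$.*

*Proof:* Let $z_1=E_*+iN^{-1/2}$. By Proposition 1(a) and (2), the entries of $G(z_1)-M_*$ and $G^{(j)}(z_1)-M_*$ are $\prec N^{-1/4}$. The first bound follows from (2). By (14), $\|G\|_F\prec_\tau N^{2/3}$ and $\|G(z)-G(z_1)\|_1\prec_\tau N^{3/4}$, and the latter gives the last bound.

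The other two bounds hold at $z'=E_*+iN^{-2/3+\tau}$ by Proposition 1(b) and Lemma 4. By (14), passing from $z'$ to $z$ changes $\vartheta$ by $O_{\prec_\tau}(N^{-1/3})$. If $\langle BV\rangle=0$, Proposition 3 and the trivial bound give $q_a^*Bq_a\prec N^{1/6}d_a^{1/2}$. So the change in $\langle BG\rangle$ is $\prec_\tau N^{-3/2}\sum_ad_a^{-3/2}\prec N^{-1/2}$. ∎

## Appendix F: Quartic Forms of the Resolvent

Let $\kappa(X,X')=\sum\kappa_{abcd}X_{ab}X'_{cd}$. Call $\kappa$ *admissible* if it is deterministic and its three $N^2\times N^2$ flattenings $(ab|cd)$, $(ac|bd)$, $(ad|bc)$ have norm $\prec1$. The trivial bound is then $\kappa(G,G)\prec_\tau N^{4/3}$.

**Proposition 4.** *There is $c>0$ such that $\mathbb E|\kappa(G(z),G(z'))|\prec_\tau N^{4/3-c}$ for all admissible $\kappa$ and $z,z'\in\mathbb D_\tau$.*

*Proof:* Let $z_2=E_*+iN^{-2/3+\tau'}$, where $\tau'\ge\tau$ is a small absolute constant. By (14), $\|G(z_2)\|_F\prec N^{2/3-\tau'/4}$. So it suffices to prove
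$$\mathbb E|Q|^2\prec_{\tau'}N^{8/3-1/48},\qquad\text{where } Q=\kappa(X,G(z')),\quad X=G(z)-G(z_2).$$
In the rest of the proof $\prec$ means $\prec_{\tau'}$, and $\psi_j$ is maximized over the three spectral parameters. The reason for subtracting $G(z_2)$ is that $\|X\|_1\prec N^{2/3}$.

Write $Q=\operatorname{Tr}JX$, where $J$ depends linearly on $G(z')$ and $\|J\|_F\prec N^{2/3}$. Put $\hat W_j=W_j+\mathcal S_j[M_*]$. From (1),
$$M_*^{-1}G(z)=I+(z-E_*)G(z)-\sum_j\hat W_jG(z).\tag{15}$$
Subtracting the same identity at $z_2$ gives
$$Q=-\sum_j\operatorname{Tr}(JM_*\hat W_jX)+O_\prec(N^{2/3}).$$
Multiply by $\bar Q$ and take expectations. Let $Q^{(j)}$ and $J^{(j)}$ be defined with $G^{(j)}$ in place of $G$. Note that $\hat W_j$ is a bounded combination of $\Gamma_j$ and matrices $v_ju_j^*$ with $u_j,v_j\in\{e_j,y_j\}$.

*Step 1: replacing $\bar Q$ by $\bar Q^{(j)}$.* Cauchy–Schwarz and $\|Y\|\prec1$ give $\sum_j|\operatorname{Tr}JM_*\hat W_jX|\prec N^{4/3}$. By (6), $Q-Q^{(j)}\prec N^{4/3}\psi_j$. The error is therefore $\prec N^{8/3-5/24}$.

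*Step 2: replacing $J$ by $J^{(j)}$.* We show that
$$\sum_j|\operatorname{Tr}(J-J^{(j)})M_*\hat W_jX|\prec N^{4/3-1/48}.$$
The $\Gamma_j$ part is $\prec N^{4/3-5/24}$ by (6). For the rest, write $G=G(z')$ and use
$$G^{(j)}-G=G(\mathcal V+\mathcal VG^{(j)}\mathcal V)G.$$
The middle factor is a combination of matrices $u_j'u_j''^*$, with $u_j',u_j''\in\{e_j,y_j\}$ and coefficients $\prec1$. Expand $X$ in eigenvectors and use $\|X\|_1\prec N^{2/3}$. It then suffices to show, uniformly over unit vectors $q$, that
$$\sum_j|u_j^*q|\,\big|\kappa(M_*v_jq^*,\ Gu_j'u_j''^*G)\big|\prec N^{31/48}.\tag{16}$$

Let $z_1=E_*+iN^{-1/2}$ and $z_3=E_*+iN^{-7/24}$, and split
$$G=X_1+X_2+G(z_3),\qquad X_1=G-G(z_1),\qquad X_2=G(z_1)-G(z_3).$$
For $u\in\{e_j,y_j\}$ and $N^{-1/2}\le s\le c_1$ we have $\|G(E_*+is)u\|^2\prec s^{-1/2}$. For $u=e_j$ this follows from Proposition 1(a) and (2). For $u=y_j$ it follows from the identity $G(z)y_j=e_j-G(z)(H_0-z)e_j$.

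Now use the operator inequalities $|G|\prec N^{1/6}|G(z_1)|$, $|X_1|\prec N^{-1/3}|G(z_1)|^2$ and $|X_2|\le\int_{\operatorname{Im}z_1}^{\operatorname{Im}z_3}|G(E_*+is)|^2ds$. Together with (14), they give
$$\|Gu\|^2\prec N^{7/12},\qquad \|G(z_3)u\|^2\prec N^{7/48},$$
$$u^*|X_1|u\prec N^{-1/12},\qquad \|X_1\|_1\prec N^{3/4},\qquad u^*|X_2|u\prec N^{-7/48},\qquad \|X_2\|_1\prec N^{41/48}.$$

We also have $\sum_j|u_j^*q|^2\prec1$. So the part of (16) in which both factors are $G(z_3)$ is $\prec\sqrt N\,N^{7/48}=N^{31/48}$.

In each other part, one factor is some $X_i=\sum_b\xi_bq_bq_b^*$ and the other is $G$ or $G(z_3)$. Contracting $\kappa$ with $q$ and $q_b$ leaves a matrix $\mathsf T_b$ with $\|\mathsf T_b\|_F\prec1$, by admissibility. Hence $\sum_j\|\mathsf T_bM_*v_j\|^2\prec1$. Cauchy–Schwarz in $b$ and then in $j$ bounds this part by
$$N^{7/24}\max_u(u^*|X_i|u)^{1/2}\sum_j|u_j^*q|\Big(\sum_b|\xi_b|\,\|\mathsf T_bM_*v_j\|^2\Big)^{1/2}\prec N^{7/24}\max_u\big(u^*|X_i|u\;\|X_i\|_1\big)^{1/2}.$$
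The right side is $\prec N^{31/48}$ for $i=1,2$. This proves (16).

*Step 3: averaging over $y_j$.* Let $B_j=J^{(j)}M_*$, which is independent of $y_j$, and put $t_j=\|B_je_j\|$. By (6),
$$\sum_jt_j^2\prec\|J\|_F^2+N^{4/3}\sum_j\psi_j^2\prec N^{5/3}.$$
For $G=G(z)$ or $G=G(z_2)$, identity (4) gives
$$\operatorname{Tr}B_j\hat W_jG=\operatorname{Tr}B_jPG'+(\operatorname{Tr}\Gamma M_*-\delta)\,e^*GB_je+(M_*)_{jj}\operatorname{Tr}\Gamma GB_j .$$
In the notation of (5), with $B=B_j$, we have
$$k_1\prec N^{2/3}\psi_j,\qquad k_2\prec N^{1/6}t_j,\qquad y^*G'B_jy\prec N^{1/3},\qquad |g_B|+|e^*GB_je|\prec\sqrt N\psi_jt_j .$$
Also $|Z|+|\operatorname{Tr}\Gamma M_*-\delta|\prec N^{-1/3}$.

The terms $k_1,k_2$ have zero $\mathbb E_j$-mean. The mean of $-g\,y^*G'B_jy$ cancels the last term up to $O_\prec(N^{1/3-1/12})$, by Lemma 7 and (6). Therefore
$$\sum_j|\mathbb E_j\operatorname{Tr}B_j\hat W_jG|\prec\sum_j\big(N^{2/3}\psi_j^2+N^{1/6}\psi_jt_j+N^{1/4}\big)\prec N^{5/4}.$$
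Since $Q^{(j)}\prec N^{4/3}$ is independent of $y_j$, the three steps prove the bound on $\mathbb E|Q|^2$. ∎

## Appendix G: Proof of Theorem 1 in Case (a)

Put $\gamma=|\sigma|^{-1/3}$, $h=\gamma^{-1}N^{-2/3}$ and $t_a=(\lambda_a-E_*)/h$. The function
$$s(w)=hN\,\langle G(E_*+hw)-M_*\rangle$$
has the form required in Lemma 3.

**Proposition 5.** *There is $c>0$ such that, for each $k$, $\mathbb E\mathcal L\prec_\tau N^{-c}$ whenever all $z_i=E_*+hw_i$ lie in $\mathbb D_\tau$.*

*Proof:* Write $G=G(z_1)$, $G_i=G(z_i)$ and $B=M_*^{-1}V$. By Lemma 7, $s(w_i)\prec_\tau1$.

*Step 1: the left side.* As in (8),
$$\mathcal K[R]=\big((z_1-E_*)G+\mathcal S[R]R-D\big)M_*^{-1}.$$
Pair this with $V$. We have $\langle BM_*\rangle=1$ and $\langle B\mathcal S[V]V\rangle=\sigma$. By (9) and Lemma 7,
$$\langle BD\rangle=z_1-E_*+\sigma\vartheta^2+O_{\prec_\tau}(N^{-3/4})=h\big(w_1-s(w_1)^2\big)+O_{\prec_\tau}(N^{-3/4}).\tag{17}$$

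*Step 2: approximate integration by parts.* Let $W_j'$ be an independent copy of $W_j$, with expectation $\mathbb E'$. Put $\mathcal S_j^c[X]=\mathbb E'W_j'XW_j'-\mathcal S_j[X]$ and
$$\mathcal G_j=-\Phi\operatorname{Tr}(B\mathcal S_j^c[G]G)-h\sum_{i\ge2}\Phi_i\,\mathbb E'\operatorname{Tr}(BW_j'G)\operatorname{Tr}(W_j'G_i^2).$$
If $y_j$ is Gaussian, integration by parts gives $\mathbb E_j[\Phi\operatorname{Tr}BD_j-\mathcal G_j]=0$. We show that in general
$$\frac1N\sum_j\mathbb E[\Phi\operatorname{Tr}BD_j-\mathcal G_j]\prec_\tau N^{-2/3-c}.\tag{18}$$

Fix $j$, and maximize $\psi_j$ over the $z_i$. Let $P_0=ey^*+ye^*-g\,yy^*$. Expanding (5) and using (6) gives
$$\operatorname{Tr}BD_j=L_j-L_j(\ell_1+\ell_2-gZ_I)+\ell_2k_1+\ell_1k_2-\operatorname{Tr}\Gamma G'P_0G'(gB+g_B)+O_{\prec_\tau}(\psi_j^3).$$
At each $z_i$, identity (4) gives
$$h\operatorname{Tr}(G-G')=-h\operatorname{Tr}P_0G'^2+O_{\prec_\tau}(\psi_j^2),$$
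and the main term here is $\prec_\tau\psi_j$.

Each term of $\mathcal G_j$ pairs two of the vectors $Ge$, $G^*e$, $GBe$, $hG_i^2e$, $hG_i^{*2}e$ through a matrix of norm $O(1/N)$. For $v\in\{e,Be\}$, identity (4) gives
$$Gv=G'v-(e^*G'v)\,G'y+O_{\prec_\tau}(\sqrt N\psi_j^2).$$
The same holds for adjoints, and $\|h(G_i-G_i')\|\prec_\tau\psi_j$. So each of the five vectors is an affine function of $y$ of norm $\prec_\tau\sqrt N\psi_j$, up to an error $\sqrt N\psi_j^2$.

Consequently, up to $O_{\prec_\tau}(\psi_j^3)$, the quantity $\Phi\operatorname{Tr}BD_j-\mathcal G_j$ is a sum of terms of three kinds:

1. polynomials of degree at most two in $(y,\bar y)$;
2. a linear form $v^*y$ or $y^*v$, with $\|v\|\prec_\tau\sqrt N\psi_j$, times a centered form $y^*Xy-\operatorname{Tr}\Gamma X$;
3. products of two such centered forms.

Here $X$ is one of $G'$, $G'B$, $hG_i'^2$. All coefficients are independent of $y$, and they are $\prec_\tau1$ in kinds 2 and 3.

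Now replace $y$ by a Gaussian vector with the same second moments, keeping $G'$ and $\delta$ fixed. The same expansion holds, because it used only (3) and the bound on $Z_0$. Its $\mathbb E_j$-mean is now zero. Terms of kind 1 have the same mean for both laws. Also $N^{-1}\sum_j\psi_j^3\prec_\tau N^{-2/3-5/24}$. It remains to bound the third cumulants in kind 2 and the fourth cumulants in kind 3.

The cumulant tensors of $r_j$ are symmetric. By Assumption 3(a),
$$\kappa_4(X,X')\prec\|X\|_F\|X'\|_F,\qquad \kappa_3(v,X)\prec\|v\|\|X\|_F .$$
So $\kappa_4$ is admissible. Let $\kappa_{3,i}$ be the matrix slices of $\kappa_3$. Then $\|\sum_i\kappa_{3,i}^2\|\prec1$, so the tensor $\sum_i\kappa_{3,i}\otimes\kappa_{3,i}$ is admissible too. Admissibility is preserved by bounded linear maps on the four indices. This lets us pass to complex coordinates and absorb $B$.

By (6), replacing $G'$ by $G$ in $X$ costs $O_{\prec_\tau}(N^{2/3-5/24})$ in Frobenius norm. By Cauchy's formula, $hG_i^2$ is an average of resolvents with weight $\prec_\tau1$. So Proposition 4 applies.

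The fourth cumulant in kind 3 therefore has expected modulus $\prec_\tau N^{-2}N^{4/3-c}$. For kind 2, let $\mathbf v=\mathbb E_j[y\,(y^*Xy)]$, and treat $\bar y$ in the same way. Then $N^3\|\mathbf v\|^2$ is an admissible form in $(X,X^*)$, so $\mathbb E\|\mathbf v\|^2\prec_\tau N^{-5/3-c}$. Cauchy–Schwarz and $\sum_j\psi_j^2\prec_\tau N^{1/3}$ bound the average of these terms by $N^{1/6}N^{-5/6-c/2}$. This proves (18).

*Step 3: the Gaussian terms.* Let $\mathcal S^c=\sum_j\mathcal S_j^c$ and $W'=\sum_jW_j'$. For $X\in\{G,hG_i^2\}$ we claim that
$$\operatorname{Tr}(B\mathcal S^c[G]G)=\Big(\frac2\beta-1\Big)\frac\sigma N\operatorname{Tr}G^2+O_{\prec_\tau}(N^{1/3-c}),$$
$$\mathbb E'\operatorname{Tr}(BW'G)\operatorname{Tr}(W'X)=\frac2\beta\frac\sigma N\operatorname{Tr}GX+O_{\prec_\tau}(N^{1/3-c}).$$
All these bilinear forms are bounded by $C/N$ times the product of the Frobenius norms. By (14), we may therefore keep only eigenvalues with $d_a\le N^{-2/3+\tau'}$, at a cost $N^{1/3-\tau'/4}$. The truncated matrices have trace norm $\prec_\tau N^{2/3+\tau'/2}$.

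For the retained indices, consider
$$q_a^*B\mathcal S[q_bq_c^*]q_d=\sum_j\big[(q_c^*e_je_j^*q_b)(q_a^*B\Gamma_jq_d)+(q_c^*\Gamma_jq_b)(q_a^*Be_je_j^*q_d)\big].$$
Apply Proposition 3 first to the factors containing $\Gamma_j$, and then to the resulting deterministic combinations of the $e_je_j^*$. This gives
$$q_a^*B\mathcal S[q_bq_c^*]q_d=\frac1N\Big(\delta_{ad}\delta_{bc}\langle VB\mathcal S[V]\rangle+O_\prec(N^{-1/3+\tau'})\Big),\qquad \langle VB\mathcal S[V]\rangle=\sigma .$$
For $\beta=2$, $\mathcal S^c=0$. For $\beta=1$ the eigenvectors can be taken real, and
$$q_a^TB\mathcal S^c[q_bq_c^T]q_d=q_a^TB\mathcal S[q_bq_d^T]q_c .$$
Expanding in eigenvectors proves both claims, for a small fixed $\tau'$.

Finally, $\sigma=-N^2h^3$, and
$$h^2\operatorname{Tr}G^2=s'(w_1),\qquad h^3\operatorname{Tr}GG_i^2=\partial_{w_i}\frac{s(w_1)-s(w_i)}{w_1-w_i}.$$
Insert these in (18), compare with (17), and divide by $h$. ∎

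By Lemma 3, the points $t_a$ converge vaguely to the Airy$_\beta$ process. It remains to exclude points that escape slowly to $+\infty$. We use the moment argument of [26].

Fix a small $\tau$, and let $w=t+i$ with $1\le t\le N^{\tau/2}$. Put $s=s(w)$ and $U=s^2-w$. Taking real and imaginary parts of $U$ gives
$$(|s|+\sqrt t)\operatorname{Im}s\le C(1+|U|).$$
By linearity, Proposition 5 applies with $\Phi=U\bar U^2$, which is a polynomial in $s(w)$ and $s(\bar w)$. Since $\operatorname{Im}w=1$, the derivative terms in $\mathcal L$ are bounded by $\operatorname{Im}s$. Thus
$$\mathbb E|U|^4\lesssim\mathbb E\big[|U|^3\operatorname{Im}s+|U|^2|s|\operatorname{Im}s\big]+o(1)\lesssim\mathbb E(1+|U|)^{7/2}.$$
Hence $\mathbb E|U|^4\lesssim1$ and $\mathbb E(\operatorname{Im}s)^4\lesssim t^{-2}$.

A point in $[t-1,t+1]$ forces $\operatorname{Im}s\ge1/2$. So the probability of a point in $[L,N^{\tau/2}]$ is $O(1/L)$. By Proposition 2, w.h.p. the points beyond $N^{\tau/2}$ are exactly $t_1,\dots,t_\nu$. Vague convergence therefore implies joint convergence of $t_{\nu+1},\dots,t_{\nu+k}$. ∎

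## Appendix H: Proof of Theorem 1 in Case (b)

By Tchakaloff's theorem [28], some finitely supported variable $X'$ has the same moments as $X$, in $(\operatorname{Re}X,\operatorname{Im}X)$, up to order four. The corresponding matrix $H'$ has the same $M$, and it satisfies Assumption 3(a) by [17]. We compare $H$ with $H'$ by a replacement argument with a cutoff, as in [27].

Let $\varphi$ be smooth and real, with $\varphi'$ compactly supported, and put $f(\lambda)=\varphi((\lambda-E_*)/h)$. Let $\mathcal U$ consist of the $e_j$ and the columns of all $T_j$. These are $O(N^2)$ bounded vectors. Fix a small $\epsilon>0$ and $m=\lceil5/\epsilon\rceil$, and define
$$\Xi=\sum_{u,v\in\mathcal U}\big|N^{-\epsilon}u^*G(E_*+ih)v\big|^{2m},\qquad F=e^{i\operatorname{Tr}f(H)}\chi(\Xi).$$
Here $\chi$ is smooth, takes values in $[0,1]$, equals one on $[0,1]$ and vanishes on $[2,\infty)$. By Lemma 7, $\Xi\le1$ w.h.p. for $H'$.

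We claim that every derivative of $F$ of order $r\le5$ in a single entry is bounded everywhere by $CN^{-r/2+C\epsilon}$. Differentiating in an entry inserts a matrix $n^{-1/2}uv^*$ with $u,v\in\mathcal U$. On the support of $F$, all entries in $\Xi$ satisfy $|u^*G(E_*+ih)v|\le2N^\epsilon$. The bound for the derivatives of $\Xi$ follows by Hölder's inequality, at the cost of a factor $|\mathcal U|^{5/m}\le CN^{2\epsilon}$.

For $\operatorname{Tr}f(H)$, the Helffer–Sjöstrand formula gives $f'(H)=\int G(z)\,d\mathfrak m(z)$. The measure $\mathfrak m$ is supported in $|z-E_*|\le Ch$ and satisfies $\int(h/|\operatorname{Im}z|)^5\,d|\mathfrak m|\le C$. On its support, (2) gives $|u^*G(z)v|\le CN^\epsilon h/|\operatorname{Im}z|$. This proves the claim.

Replace the $O(N^2)$ entries one at a time. Taylor's formula and the matching moments give
$$|\mathbb EF(H)-\mathbb EF(H')|\lesssim N^{2+C\epsilon}\Big(\mathbb E\min\{N^{-2}|X|^4,\ N^{-5/2}|X|^5\}+N^{-5/2}\Big)\lesssim N^{C\epsilon-\varepsilon/2}.$$
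This tends to zero for small $\epsilon$. The choice $\varphi=0$ shows that $\mathbb E\chi(\Xi)\to1$ for $H$ as well, so the cutoff can be removed.

By case (a), if $\varphi$ vanishes near $-\infty$, then $\operatorname{Tr}f(H')-\nu\varphi(\infty)\Rightarrow\sum_i\varphi(\mathfrak a_i)$. The same therefore holds for $H$, jointly in finitely many $\varphi$ by linearity. Approximating indicators of half-lines from above and below gives joint convergence of the counts $\#\{a:t_a>t\}-\nu$. This is the assertion. ∎

## Appendix I: Proof of Theorem 2

We verify regularity. The limit laws then follow from Theorem 1 by squaring.

Taking block traces in (1) gives $\operatorname{Tr}M_{11}-\operatorname{Tr}M_{22}=(n-p)/z$. So $E_*=\sqrt{e_\pm}$ is an endpoint of the support of the measure representing $M$. Also $E_*\asymp1$, by the hypotheses and because Assumption 4 forces $\operatorname{Tr}\Omega_j\gtrsim n$.

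*Condition (R1).* In the adjacent gap $M(E)$ is Hermitian and increasing. In case (i) it is negative definite with bounded diagonal blocks, hence bounded. In case (ii) it is block diagonal, with $M_{11}>0$ bounded and
$$M_{22}=-\operatorname{diag}(m_j),\qquad m_j=(E+\operatorname{Tr}\Gamma_jM_{11})^{-1}.$$
So the boundary value $M_*$ exists and is bounded, and by (1) its inverse is bounded. In both cases the diagonal blocks of $M_*$ are uniformly definite. We read off $\nu=0$ in case (i) and $\nu=p$ in case (ii).

*The critical mode.* In the gap, $0\le M'=M^2+M\mathcal S[M']M$. If $M'$ stayed bounded as $E\to E_*$, then $M_*\mathcal S[\cdot]M_*$ would have spectral radius less than one. By Lemma 5, $E_*$ would lie outside the support. So $M'$ is unbounded, and a limit point $V\ge0$ of $M'/\langle M'\rangle$ satisfies $V=M_*\mathcal S[V]M_*$. Since $\mathcal S[V]\le C\langle V\rangle$, it is bounded.

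*Condition (R2).* Factor $\mathcal S=\iota\pi$, where
$$\pi R=\big((\operatorname{Tr}\Gamma_jR)_j,\ (R_{jj})_j\big),\qquad \iota(u,v)=\sum_j(v_j\Gamma_j+u_je_je_j^*).$$
The $2n\times2n$ matrix $\mathbf F=\pi(M_*\iota(\cdot)M_*)$ has nonnegative entries and is bounded on $\ell^\infty$. Its entry from $u_j$ to $v_j$ is $(M_*)_{jj}^2\ge c$. For adjacent $j$ and $l$, its entry from $v_l$ to $u_j$ is
$$\operatorname{Tr}\Gamma_jM_*\Gamma_lM_*\ge(Kn)^{-2}\|\Pi M_*\Pi\|_F^2\ge c/n.$$
By Assumption 4, all entries of $\mathbf P=\frac13(\mathbf F^{2r-1}+\mathbf F^{2r}+\mathbf F^{2r+1})$ are at least $c/n$.

The vector $\xi_*=\pi V$ is bounded, nonnegative and fixed by $\mathbf F$. Its entries sum to at least $cn$, since $N=\operatorname{Tr}V\lesssim\operatorname{Tr}\iota(\xi_*)$. Hence all its entries are of order one. Conjugating $\mathbf P$ by $\operatorname{diag}(\xi_*)$ gives a stochastic matrix with entries at least $c/n$, which contracts oscillations by a factor $1-c$.

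Now let $\langle R\rangle=0$ and $\|\mathcal K[R]\|\le1$. Then $R=M_*\iota(\pi R)M_*+O(1)$, so $\pi R=\mathbf P\pi R+O(1)$. By the contraction, $\pi R=t\xi_*+O(1)$ for some scalar $t$, and so $R=tV+O(1)$. Taking the trace gives $t=O(1)$. This proves (R2).

*Condition (R3).* In case (i), Jensen's inequality gives
$$\sigma=-\big\langle(|M_*|^{-1/2}V|M_*|^{-1/2})^3\big\rangle\le-c .$$
In case (ii), evaluate all quantities at $E_*$ and put
$$X=M_{11}^{-1/2}V_{11}M_{11}^{-1/2},\qquad \tilde\Gamma_j=m_jM_{11}^{1/2}\Gamma_jM_{11}^{1/2},\qquad \alpha_j=V_{jj}/m_j\asymp1 .$$
The equation for $V$ reads $X=\sum_j\alpha_j\tilde\Gamma_j$ and $\alpha_j=\operatorname{Tr}\tilde\Gamma_jX$. Also $\operatorname{Tr}\tilde\Gamma_j=1-E_*m_j\le1-c$. By Cauchy–Schwarz,
$$\operatorname{Tr}X^3=\sum_j\alpha_j\operatorname{Tr}\tilde\Gamma_jX^2\ge(1-c)^{-1}\sum_j\alpha_j^3 .$$
Hence $N\sigma=\operatorname{Tr}X^3-\sum_j\alpha_j^3\ge c'n$. ∎
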